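\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Radical ideals whose powers have a linear resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A graded ideal in a polynomial ring has \emph{linear powers} if each of its powers has a linear resolution. Herzog, Hibi and Zheng \cite[Theorem 3.2]{HHZ} proved that a monomial ideal with $2$-linear resolution has linear powers. We ask how much this theorem owes to the monomial hypothesis, and we find that the absence of nilpotents is enough.

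Some hypothesis is needed. In degree $3$ there are squarefree monomial ideals with a linear resolution whose square has none. Such examples are due to Terai and to Sturmfels \cite{St}. In degree $2$, Conca \cite[Section 3]{C} found that in characteristic $0$ the ideal
\[
C=(a^2,\ ab,\ ac,\ ad,\ b^2,\ ae+bd,\ d^2)
\]
has regularity $2$, while $C^2$ has regularity $5$. This ideal is not radical.

For edge ideals the theorem of Herzog, Hibi and Zheng has been extended a great deal. Dupont Garc\'ia \cite{Du} and H\`a \cite{Ha} proved the conjecture of Nevo and Peeva that high powers of the edge ideal of a gap-free graph have linear resolutions. Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM} give a formula for the regularity of the powers of any edge ideal.

Much less is known beyond monomial ideals. An ideal with linear resolution has linear powers if its quotient ring has dimension at most $1$; see \cite{CH}. The prime ideals with $2$-linear resolution are those of the varieties of minimal degree. Balanced scrolls have linear powers by work of Conca, Herzog and Valla \cite{CHV}. Herzog, Hibi and Ohsugi \cite{HHO} treated the Veronese surface and asked about arbitrary scrolls. Bruns, Conca and Varbaro \cite{BCV} settled the prime case. They showed, more generally, that the ideal of $2$-minors of a $2\times c$ matrix of linear forms has linear powers if it has height $c-1$. Their theorem and that of \cite{HHZ} are the results closest to ours.

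The radical ideals with $2$-linear resolution form a much larger class, which was classified by Eisenbud, Green, Hulek and Popescu \cite{EGHP}. Their zero sets are obtained by gluing varieties of minimal degree along arbitrary linear subspaces, in the pattern of a tree. As far as we know, it was open whether these ideals have linear powers, even for unions of linear spaces.

We prove (Theorem \ref{final}) that \emph{over a perfect field, every radical ideal with $2$-linear resolution has linear powers, and its Rees ring is normal}. The proof allows certain nilpotents as well, enough to cover all monomial ideals with $2$-linear resolution (Corollary \ref{nilpotent}). By the examples above, neither the degree nor the word ``radical'' can be omitted, and Example \ref{generic} shows that ``generically reduced'' would not suffice. The field is assumed perfect only so that the ideal stays radical over the algebraic closure.

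In Section 1 we describe a candidate for the $s$-th power of an ideal by orders of vanishing along arcs, and we set up a family of auxiliary ideals which is suitable for induction. For edge ideals, the conditions imposed by the arcs are the familiar inequalities of Hall type. Two reductions are proved there. The first adapts the approximation method of Derksen and Sidman \cite{DS}; see also \cite{CH}. The second splits off one variable and carries along a linear ideal, as in Ficarra's proof \cite{Fi} of the monomial theorem.

In Section 2 we recall the classification of \cite{EGHP}, and we study the degeneration given by projecting from a general point of a suitable component. The main point is that every tangent vector of the special fibre is a limit of tangent vectors of nearby fibres. In the last section this is used to show that the degeneration commutes with taking powers, and the induction is carried out.

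\section{The arc condition}

Until Theorem \ref{final} the field $K$ is algebraically closed. Let $V=K^n$, let $S=K[x_1,\ldots,x_n]$ be its coordinate ring, and let $\mm=(x_1,\ldots,x_n)$. A \emph{linear ideal} is an ideal generated by linear forms. We put $\reg 0=-\infty$ and $J^{\sat}=J:\mm^\infty$.

We use the following standard facts about a graded ideal $J$, for $n\geq1$. If $\reg J\leq d$, then $J$ and $J^{\sat}$ agree in degrees $\geq d$. For a general linear form $\ell$ one has \cite[Proposition 1.2]{CH}
\begin{equation}\label{section}
\reg S/J=\max\bigl\{\reg S/(J,\ell),\ \sup\{j: (J^{\sat}/J)_j\neq0\}\bigr\}.
\end{equation}
If $S=S'[z]$ and $J$ is also homogeneous with respect to $z$, then $\reg(J\cap S')\leq\reg J$.

For a quadric $q$ let $q(u,v)=q(u+v)-q(u)-q(v)$ be its polar form. If $I\subset S$ is generated by quadrics, we set
\[
\TT(I)=\{(x,\tau)\in V\times V:\ q(x)=q(x,\tau)=0\text{ for all }q\in I_2\}.
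\]
This is the set of tangent vectors of the scheme defined by $I$. An \emph{$I$-arc} is an element $\gamma=\gamma_0+\gamma_1\eps+\cdots$ of $K[[\eps]]^n$ with $(\gamma_0,\gamma_1)\in\TT(I)$. Equivalently, $\ord q(\gamma)\geq2$ for all $q\in I$. Put
\[
I^{\langle s\rangle}=\{f\in S:\ \ord f(\gamma)\geq 2s\text{ for all $I$-arcs }\gamma\}.
\]
This ideal contains $I^s$ and is integrally closed. It is stable under all linear automorphisms which preserve $I$. Hence it is homogeneous for every grading of the variables for which $I$ is homogeneous. We say that $I$ satisfies the \emph{arc condition} if $I^s=I^{\langle s\rangle}$ for all $s$.

A \emph{system} $(I;Q_1,\ldots,Q_k;D)$ in $S$ consists of an ideal $I$ generated by quadrics, linear ideals $Q_1,\ldots,Q_k$ containing $I$, and a subset $D\subset[k]=\{1,\ldots,k\}$. Here $k\geq 0$. With it we associate the ideal
\[
\tilde I=(I)+\sum_{i=1}^k(y_iQ_i)+(y_iy_j:\ i\neq j)+(y_i^2:\ i\in D)
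\]
of $S[y_1,\ldots,y_k]$. For $a\in\mathbb N^k$ and $s\geq0$ let
\[
J(a,s)=\{f\in S: fy^a\in\tilde I^s\},\qquad
H(a,s)=\{f\in S: fy^a\in\tilde I^{\langle s\rangle}\},
\]
and write $d=2s-|a|$. Clearly $J(a,s)\subset H(a,s)$.

The pair $(a,s)$ is called \emph{admissible} if $d\geq0$ and $a_i\leq s$ for all $i\notin D$. It is called \emph{strict} if $d>0$ and $a_i<s$ for all $i\notin D$. It is called \emph{good} if $J(a,s)=H(a,s)$ and, in case it is admissible, $\reg J(a,s)\leq d$. A system is \emph{good} if all pairs are good for it.

\begin{Lemma}\label{basic}
For any system the following hold.
\begin{enumerate}
\item[(a)] If $(a,s)$ is admissible, then $J(a,s)$ is generated in degree $d$, and $H(a,s)\subset\mm^d$.
\item[(b)] If $(a,s)$ is not strict, then it is good.
\item[(c)] If $a_i>0$ and $s>0$, and $e_i$ is the $i$-th unit vector, then
\begin{gather*}
Q_iJ(a-e_i,s-1)\subset J(a,s)\subset J(a-e_i,s-1),\\
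H(a,s)\subset H(a-e_i,s-1).
\end{gather*}
\end{enumerate}
\end{Lemma}

\begin{proof}
The ideal $\tilde I$ is generated by quadrics of three kinds: $q\in I_2$, $y_j\ell$ with $\ell\in(Q_j)_1$, and $y_jy_l$. Hence $J(a,s)$ is generated by the forms $g\in S$ for which $gy^b$ is a product of $s$ such quadrics, for some $b\leq a$.

(a) We have $\deg g=2s-|b|$. So it is enough to show that, if $b_i<a_i$, then $g$ lies in the ideal generated by the forms belonging to $b+e_i$.

If the product has a factor $q\in I_2$, write $q=\sum x_m\ell_m$ with $\ell_m\in Q_i$, and replace $q$ by the quadrics $y_i\ell_m$. If it has a factor $y_j\ell$ with $j\neq i$ or $j=i\in D$, replace this factor by $y_iy_j$. Suppose that neither is the case. Since $|b|<2s$, there is a factor $y_i\ell$, and $i\notin D$. Since $b_i<s$, there is also a factor $y_jy_l$ with $j,l\neq i$. Replace these two factors by $y_iy_j$ and $y_iy_l$.

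The inclusion $H(a,s)\subset\mm^d$ is seen on the arcs $(\eps v,\eps,\ldots,\eps)$ with $v\in V$.

(b) Suppose that $a_j\geq s$ for some $j\notin D$, and let $m=\max\{0,s-\sum_{i\neq j}a_i\}$. Multiplying $m$ factors from $y_jQ_j$ and $s-m$ factors $y_jy_i$, we see that $Q_j^m\subset J(a,s)$. Conversely, for $u\in V(Q_j)$ and $v\in V$, the formulas $x=u+\eps^2v$, $y_j=1$ and $y_i=\eps^2$ for $i\neq j$ define an $\tilde I$-arc. So each $f\in H(a,s)$ vanishes to order at least $m$ along $V(Q_j)$. Thus $J(a,s)=H(a,s)=Q_j^m$, and $m=d$ if the pair is admissible.

In the remaining case $|a|\geq2s$ and $a_j<s$ for all $j\notin D$. List $2s$ of the factors of $y^a$ by increasing index, and pair the $m$-th with the $(m+s)$-th. This shows that $y^a\in\tilde I^s$, so that $J(a,s)=S$.

(c) The first inclusion is clear. For the second, remove one factor from the product $gy^b$, choosing a factor which involves $y_i$ if $b_i=a_i$.

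For the last one, let $f\in H(a,s)$ and let $\gamma$ be an $\tilde I$-arc. If $\ord y_i(\gamma)>2$, replace this coordinate by $\eps^2$. In either case we get an $\tilde I$-arc $\gamma'$ with $\ord y_i(\gamma')\leq2$, and
\[
\ord(fy^{a-e_i})(\gamma)\geq\ord(fy^{a-e_i})(\gamma')\geq2s-2.\qedhere
\]
\end{proof}

A system can be reduced modulo a linear form. By the description of the generators in the above proof, the formation of $J(a,s)$ commutes with this reduction.

\begin{Lemma}\label{approx}
Let $n\geq1$ and $Q_1+\cdots+Q_k=\mm$, and let $(a,s)$ be a strict pair with all $a_i>0$. Suppose that the pairs $(a-e_i,s-1)$ are good, and that $(a,s)$ is good for the reduction of the system modulo a general linear form $\ell$. Then $(a,s)$ is good.
\end{Lemma}

\begin{proof}
Let $J=J(a,s)$, $J_i=J(a-e_i,s-1)$ and $M=J^{\sat}/J$. The pairs $(a-e_i,s-1)$ are admissible, so $\reg J_i\leq d-1$. For $j\geq d-1$, Lemma \ref{basic}(c) therefore gives
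\[
(J^{\sat})_j\subset(J_i^{\sat})_j=(J_i)_j,\quad\text{and so}\quad Q_iM_j=0.
\]
Thus $\mm M_j=0$ for $j\geq d-1$.

Since $J^{\sat}:\ell=J^{\sat}$, the module $M/\ell M$ embeds into $H^0_\mm(S/(J,\ell))$. The latter vanishes in degrees $\geq d$, because $\reg S/(J,\ell)\leq d-1$. Hence $M_j=\ell M_{j-1}=0$ for $j\geq d$, and \eqref{section} yields $\reg J\leq d$.

Finally $H(a,s)\subset H(a-e_i,s-1)=J_i$ for all $i$, so that $\mm H(a,s)\subset J$. It follows that $H(a,s)\subset J^{\sat}\cap\mm^d=J$.
\end{proof}

\begin{Lemma}\label{split}
Let $S=S'[z]$.
\begin{enumerate}
\item[(a)] Let $J=\bigoplus_{c\geq0}J_cz^c$ be a graded ideal of $S$, with $J_c\subset S'$. Suppose that $\reg J_c\leq d-c$ for $c\leq c_0$, and that $J_c=J_{c_0}$ for $c\geq c_0$. Then $\reg J\leq d$.
\item[(b)] Let $(I';Q_1',\ldots,Q_k',P;D')$ be a good system in $S'$. Put $Q_i=(Q_i',z)$, and
\[
I=(I',zP)\ \text{ if }k+1\notin D',\qquad I=(I',zP,z^2)\ \text{ if }k+1\in D'.
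\]
Then $(I;Q_1,\ldots,Q_k;D'\cap[k])$ is a good system in $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Filter $J$ by the ideals $F_c=J\cap(z^c)$. For $c<c_0$ the quotient $F_c/F_{c+1}$ is $J_c(-c)$, with $z$ acting as zero, and $F_{c_0}=z^{c_0}J_{c_0}S$. All these modules have regularity at most $d$.

(b) If we put $y_{k+1}=z$, then the two systems have the same associated ideal. Denoting the ideals of the system in $S'$ by $J'$ and $H'$, we get
\[
J(a,s)=\bigoplus_cJ'((a,c),s)z^c=\bigoplus_cH'((a,c),s)z^c=H(a,s).
\]
Let $(a,s)$ be admissible. Put $c_0=d$ if $k+1\in D'$, and $c_0=\min\{d,s\}$ otherwise. The pairs $((a,c),s)$ with $c\leq c_0$ are admissible. Moreover $J(a,s)$ is generated by forms of $z$-degree at most $d$, by Lemma \ref{basic}(a), and by forms of $z$-degree at most $s$ if $k+1\notin D'$. So (a) applies.
\end{proof}

\begin{Example}\label{generic}
Let $C$ be Conca's ideal from the introduction, in characteristic $0$, and let $I=C+z(a,b,d)$. By Lemma \ref{split}(a), $I$ has a $2$-linear resolution. Its radical is $(a,b,d)$, and $I$ agrees with its radical after inverting $z$. So $I$ is generically reduced. But $\reg I^2\geq\reg C^2=5$.
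\end{Example}

\section{Radical ideals with 2-linear resolution}

We identify projective algebraic sets with their affine cones. Let $Y$ be a variety of minimal degree in its span $V_Y$. By the theorem of Del Pezzo and Bertini \cite{EH}, $Y$ is a linear space, a quadric in $V_Y$, a cone over the Veronese surface, or a scroll. The ideal of a scroll in $V_Y$ is generated by the $2$-minors of a linear map $M\colon V_Y\to K^2\otimes K^c$ with $c\geq2$, which has the property that
\begin{equation}\label{onegeneric}
V_Y\longrightarrow(K^2/K\alpha)\otimes K^c\ \text{ is surjective for all }0\neq\alpha\in K^2.
\end{equation}
In all cases the \emph{vertex} $W=\{x\in Y: T_xY=V_Y\}$ is a linear space with $W+Y=Y$, and $Y\setminus W$ is smooth. For a scroll, $W=\ker M$.

A sequence $X_1,\ldots,X_r$ of varieties with spans $V_1,\ldots,V_r$ is \emph{linearly joined} if
\[
(X_1\cup\cdots\cup X_{i-1})\cap X_i=(V_1+\cdots+V_{i-1})\cap V_i\quad\text{for }i=2,\ldots,r.
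\]
We need the following result \cite[Theorem 0.4 and Corollary 0.7]{EGHP}.

\begin{Theorem}[Eisenbud, Green, Hulek, Popescu]\label{eghp}
The ideal of a projective algebraic set $X$ has regularity at most $2$ if and only if $X$ is the union of a linearly joined sequence of varieties of minimal degree. In this case the projection of $X$ from any of its points has the same property.
\end{Theorem}

It is convenient to forget the order of the sequence. A \emph{tree of varieties} consists of a finite tree, a variety $X_v$ with span $V_v$ for each node $v$, and a linear space $L_e\subset X_v\cap X_{v'}$ for each edge $e=\{v,v'\}$. We require that $\sum V_v$ is obtained from $\bigoplus V_v$ by identifying the two copies of each $L_e$. The union $X=\bigcup X_v$ has the following properties.

\medskip

(T1) If the removal of $e$ divides the tree into two parts, then their spans meet in $L_e$. In particular, for $v\neq v'$ the space $V_v\cap V_{v'}$ lies in $L_e$ for every edge $e$ on the path from $v$ to $v'$, and $X_v\cap X_{v'}=V_v\cap V_{v'}$.

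\medskip

(T2) A linear form on $V_v$ which vanishes on $L_e$ for all edges $e$ at $v$ extends to a linear form which vanishes on all the other $V_{v'}$.

\medskip

(T3) For $x\in X$ one has $T_xX=\sum_{X_v\ni x}T_xX_v$.

\medskip

The first two properties are clear from the definition. For (T3) we divide the tree at an edge $e$ and use induction. Only points $x\in L_e$ need to be considered. Choose coordinates $(w,u,u')$ on $\sum V_v$ such that the two parts span $\{u'=0\}$ and $\{u=0\}$. Their ideals in these spans are $I_1\subset(u)K[w,u]$ and $I_2\subset(u')K[w,u']$, and the ideal of $X$ is $(I_1)+(I_2)+(u)(u')$. At $x$, the differentials of the elements of $I_1$ involve only $u$, and those of $I_2$ involve only $u'$. This gives (T3).

A linearly joined sequence yields a tree of varieties. Indeed, the linear space $(V_1+\cdots+V_{i-1})\cap V_i$ lies in some $X_j$ with $j<i$, and we attach it to an edge $\{j,i\}$. If $X_v\subset X_{v'}$ for some $v\neq v'$, then by (T1) we have $X_v=L_e$ for an edge $e$ at $v$, and we contract this edge. Thus we may assume that the $X_v$ are the irreducible components of $X$.

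In the rest of this section $I$ is a radical ideal with $2$-linear resolution, and $X=V(I)$ is given such a tree structure. Note that $X$ spans $V$.

\begin{Lemma}\label{form}
Let $p\in X$ with $T_pX\neq V$. Then there are a component $Y$ of $X$ and a linear form $z$ which does not vanish on $Y$, but vanishes on
\begin{enumerate}
\item[(i)] all other components of $X$;
\item[(ii)] all linear subspaces of $X$ containing $p$;
\item[(iii)] the vertex $W$ of $Y$, if $Y$ is not linear.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose first that all components contain $p$. Then all $L_e$ contain $p$, by (T1), and by (T3) there is a component $Y$ with $T_pY\neq V_Y$. The space $T_pY$ contains $W$ and all linear subspaces of $Y$ through $p$. Take a nonzero linear form on $V_Y$ which vanishes on $T_pY$, and extend it by (T2).

Otherwise, by (T1), the components containing $p$ form a proper subtree. So some leaf $Y$ of the tree does not contain $p$. Let $e$ be the edge at $Y$. Put $L=L_e$ if $Y$ is linear, and $L=L_e+W$ if not. Then $L\neq V_Y$. Take a nonzero linear form on $V_Y$ which vanishes on $L$, and extend it by (T2). Here (ii) follows from (i).
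\end{proof}

Fix $Y$ and $z$ as in Lemma \ref{form}, and let $V'=\ker z$. Let $o\in Y$ with $z(o)=1$. By (i) and (iii), $o$ is a smooth point of $X$ which lies on no other component. We have $V=Ko\oplus V'$, and accordingly $S=S'[z]$, where $S'$ is the coordinate ring of $V'$. Each $q\in I_2$ can be written as
\[
q=z\ell_q+\psi_q\quad\text{with}\quad\ell_q=q(o,\cdot)\in S_1',\quad\psi_q\in S_2'.
\]
Let $P\subset S'$ be the ideal generated by the $\ell_q$, so that $P$ defines $T_oX=T_oY$ in $V$. We set
\[
I'=I\cap S',\qquad I_0=(I',zP),\qquad I_t=(z\ell_q+t\psi_q:\ q\in I_2)\ \text{ for }t\neq0.
\]
In this notation the indices $0$ and $t$ are parameters, while $I_2$ still denotes the space of quadrics of $I$. For $t\neq0$ the ideal $I_t$ defines $X_t=h_t(X)$, where $h_t$ is the linear map which multiplies $o$ by $t$ and fixes $V'$.

The ideal $I'$ defines the projection $X'\subset V'$ of $X$ from $o$. So it is radical and, by Theorem \ref{eghp}, generated by quadrics with $\reg I'\leq2$. A form in $I'$ is its own lowest order term at $o$, and hence vanishes on the tangent cone $T_oX$. Therefore
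\begin{equation}\label{contained}
I'\subset P.
\end{equation}
Replacing $Y$ by its projection $Y'$, we get a tree of varieties with union $X'$. We also note that for $q,q'\in I_2$,
\begin{equation}\label{cross}
\ell_q\psi_{q'}-\ell_{q'}\psi_q=\ell_qq'-\ell_{q'}q\in I'.
\end{equation}

\begin{Proposition}\label{lift}
Let $\Lambda_1,\ldots,\Lambda_k$ be linear subspaces of $X\cap V'$, and let $o$ be general. Let $(x,\tau)\in\TT(I_0)$, and let $\Lambda$ be the intersection of those $\Lambda_i$ which contain $x$ \textup{(}so $\Lambda=V$ if there is none\textup{)}. Then $(x,\tau,0)$ lies in the Zariski closure of
\[
\{(\xi,w,t):\ t\neq0,\ \xi\in\Lambda,\ (\xi,w)\in\TT(I_t)\}.
\]
\end{Proposition}

\begin{proof}
If $Y$ is linear, then $X$ is stable under all $h_t$, and $I_t=I=I_0$. So we assume that $Y$ is not linear.

We first say what ``general'' means. Let $W_v$ be the vertex of $X_v$. By (T1), the sets $Y\cap X_v$ and $Y\cap W_v$ for $X_v\neq Y$, and the sets $Y\cap\Lambda_i$, are linear subspaces of $V'$. Let $\LL$ be the finite set of all intersections of one or more of these spaces. We require:

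\medskip

(G1) If $\Sigma\in\LL$ and $\Sigma\not\subset W$, then $\Sigma\not\subset T_oY$.

\medskip

(G2) If $Y$ is a scroll, let $B_0=\{\beta\in K^c: K^2\otimes\beta\subset M(V_Y)\}$, and for $\Sigma\in\LL$ let $B_\Sigma\subset K^c$ be the smallest subspace with $M(\Sigma)\subset K^2\otimes B_\Sigma$. Then $M(o)\notin K^2\otimes B$ for each of these subspaces $B$ which is different from $K^c$.

\medskip

\noindent
Each requirement holds outside finitely many proper subspaces of $V_Y$. For (G1), pick $\xi\in\Sigma\setminus W$ and note that $\xi\in T_oY$ if and only if $o\in T_\xi Y$. For (G2) use \eqref{onegeneric}.

We distinguish four cases, and we write $q_t=z\ell_q+t\psi_q$.

\medskip

\noindent
Case 1: $\ell_q(x)\neq0$ for some $q$. Then $z(x)=z(\tau)=0$, and $\mathbf x=x+\eps\tau$ is a $K[\eps]/(\eps^2)$-valued point of $X'$. By \eqref{cross},
\[
\mathbf x_t=\mathbf x-t\,\frac{\psi_q(\mathbf x)}{\ell_q(\mathbf x)}\,o
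\]
is a $K[\eps]/(\eps^2)$-valued point of $X_t$. If $x$ lies in some $\Lambda_i$, then $\psi_q(x)=q(x)=0$, so the base point of $\mathbf x_t$ is $x$.

\medskip

In the remaining cases $x\in T_oX$.

\medskip

\noindent
Case 2: $z(x)\neq0$. Then $\Lambda=V$. Choose quadrics $q^1,\ldots,q^m\in I$ whose forms $\ell_{q^j}$ are a basis of $P_1$. They generate $I$ near the smooth point $z(x)o$. For $t\neq0$, $X_t$ is the preimage of $X$ under the map which fixes $o$ and multiplies $V'$ by $t$. Hence, near $(x,0)$, the equations $q^1_t,\ldots,q^m_t$ define $X_t$ for $t\neq0$, and they define $V(I_0)$ for $t=0$. Their differentials along $V$ are independent at $(x,0)$. So the family is smooth over the $t$-line there, and the assertion follows.

\medskip

\noindent
Case 3: $z(x)=0$ and $x\notin X$. Again $\Lambda=V$. There is a $q$ with $\psi_q(x)\neq0$. By \eqref{contained} we have $x\in X'$, and $X'=Y'$ near $x$, because $x$ lies on no $X_v$.

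By \eqref{cross}, near $x$ the ideal $P$ is generated on $Y'$ by $u=-\ell_q/\psi_q$, and the family is cut out in $Y'\times Ko$ by the single equation $zu=t$. The function $u$ is not zero on the irreducible variety $Y'$, since otherwise $Y=T_oY$. It defines on $Y'$ the smooth scheme $T_oX\cap V'$. Hence $Y'$ is smooth at $x$, and $u$ is part of a system of local coordinates.

It thus suffices to consider a tangent vector $(\dot z,\dot u)$ at the origin of the plane curve $zu=0$, and we may assume that $\dot z\dot u\neq0$. For $\theta\neq0$ this vector is tangent to the curve $zu=-\theta^2\dot z\dot u$ at the point $(\theta\dot z,-\theta\dot u)$. Now let $\theta$ tend to $0$.

\medskip

\noindent
Case 4: $z(x)=0$ and $x\in X$. Since $x\in T_oX$ and $I$ is generated by quadrics, $Kx+Ko$ lies in $X$, and hence in $Y$. The tangent space of $V(I_0)$ at $x$ is
\[
T^0=\{w\in V: q(x,w)=0\text{ for all }q\in I_2'\}=Ko+T_xX',
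\]
and it contains $T_xX$. Let $\delta=\dim T^0/T_xX$.

Define a smooth subvariety $\Sigma$ of $Y$ through $x$ as follows. If $x\in W$, let $\Sigma=\{x\}$. Otherwise let $\Sigma$ be the smallest member of $\LL$ containing $x$, and let $\Sigma=Y\setminus W$ if there is no such member. In each case $h_t(\Sigma)\subset\Lambda$. We put
\[
r=\dim T_x\Sigma/(T_x\Sigma\cap T_oY),
\]
and we first complete the proof assuming that
\begin{equation}\label{rank}
r\geq\delta.
\end{equation}

Each component $X_v$ through $x$ contains $\Sigma$, and either $X_v$ is smooth at $x$ or $\Sigma\subset W_v$. So the spaces $T_\xi X_v$ form a vector bundle on $\Sigma$ near $x$. By (T3), the function $\dim T_\xi X$ on $\Sigma$ is lower semicontinuous at $x$. It is always upper semicontinuous, so it is constant near $x$. Therefore
\[
E=\{(\xi,w):\ \xi\in\Sigma,\ w\in T_\xi X\}
\]
is smooth at $(x,o)$, of dimension $\dim\Sigma+\dim T_xX$. Its tangent space there is
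\[
\{(\eta,w)\in T_x\Sigma\times V:\ q(\eta,o)+q(x,w)=0\text{ for all }q\in I_2\}.
\]
The projection of this space to $V$ has kernel $T_x\Sigma\cap T_oY$, and its image lies in $T^0$. The image has dimension $r+\dim T_xX$, so by \eqref{rank} it equals $T^0$.

Write $\tau=\lambda o+\tau'$ with $\tau'\in V'$. The vectors with $\lambda\neq0$ are dense in $T^0$, so we may assume that $\lambda\neq0$. Since $\tau'/\lambda\in T^0$, there is a formal curve $(\xi(t),w(t))$ in $E$ with $\xi(0)=x$ and $w(t)\equiv o+t\tau'/\lambda$ modulo $t^2$. Then
\[
\bigl(h_t\xi(t),\ \lambda t^{-1}h_tw(t)\bigr)
\]
is a tangent vector of $X_t$ with base point in $\Lambda$, and its limit at $t=0$ is $(x,\tau)$.

It remains to prove \eqref{rank}. Applying (T3) to $X$ and to $X'$, we get
\begin{equation}\label{delta}
\delta\leq\dim\,(Ko+T_xY')/T_xY\leq\dim V_Y/T_xY.
\end{equation}
If $x\in W$, then $\delta=0$. So let $x\notin W$. Since $z$ vanishes on $x$ and on $W$, we have $x\notin Ko+W$. The Veronese surface contains no lines, so $Y$ is a quadric or a scroll.

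(4a) Let $Y$ be a quadric with equation $q$. Then $\delta\leq1$. If $\Sigma\in\LL$, then $r\geq1$ by (G1). If $\Sigma=Y\setminus W$, then $r=0$ would mean that $T_xY=T_oY$. In that case $q(x-\mu o,\cdot)=0$ on $V_Y$ for some $\mu\in K$, and so $x-\mu o\in W$, a contradiction.

Now let $Y$ be a scroll, and write $M(x)=\alpha\otimes\beta$ and $M(o)=\alpha'\otimes\beta'$. Then
\[
T_xY=M^{-1}(\alpha\otimes K^c+K^2\otimes\beta),
\]
and similarly for $o$. The matrix $M(x+o)$ has rank at most $1$, and $x\notin Ko+W$. Hence exactly one of the equalities $K\alpha=K\alpha'$ and $K\beta=K\beta'$ holds.

(4b) Let $K\alpha=K\alpha'$. The $2$-minors of the induced map $V_Y\to K^2\otimes(K^c/K\beta')$ vanish on $Y'$. Differentiating them at $x$, we obtain
\[
Ko+T_xY'\subset M^{-1}(\alpha\otimes K^c+K^2\otimes\beta+K^2\otimes\beta').
\]
So $\delta\leq1$ by \eqref{delta}. If $\Sigma\in\LL$, then $r\geq1$ by (G1). If $\Sigma=Y\setminus W$, note that $T_xY$ and $T_oY$ are the preimages of two different lines under the surjection \eqref{onegeneric}. So again $r\geq1$.

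(4c) Let $K\beta=K\beta'$. We claim that $M(T_x\Sigma)\supset\alpha\otimes K^c$. If $\Sigma=Y\setminus W$, then $\beta'\in B_0$, so $M$ is surjective by (G2), and the claim follows. If $\Sigma\in\LL$, then $\beta'\in B_\Sigma$, so $B_\Sigma=K^c$ by (G2). Being a linear space of matrices of rank at most $1$, $M(\Sigma)$ lies in $\alpha\otimes K^c$ or in $K^2\otimes\beta$. As $c\geq 2$, we get $M(\Sigma)=\alpha\otimes K^c$.

The space $\alpha\otimes K^c$ maps onto $(K^2/K\alpha')\otimes(K^c/K\beta')$. Hence $r=c-1$. On the other hand $\delta\leq c-1$ by \eqref{delta}.
\end{proof}

\section{Radical ideals satisfying the arc condition}

A general hyperplane section of a radical ideal may acquire an $\mm$-primary component. For this reason the induction is carried out in a slightly larger class of ideals.

\begin{Theorem}\label{good}
Let $I\subset S$ be a graded ideal with $I=\sqrt I\cap\mm^2$ and $\reg I\leq2$. Then every system $(I;Q_1,\ldots,Q_k;D)$ is good.
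\end{Theorem}

\begin{proof}
We show that each pair $(a,s)$ is good, by induction on $n$ and, for fixed $n$, on $s$. By Lemma \ref{basic}(b) we may assume that the pair is strict. Put $J=J(a,s)$ and $H=H(a,s)$. If $n=0$, then $J\subset H\subset\mm^d=0$. So let $n\geq1$.

If $a_i=0$, then deleting $Q_i$ and $y_i$ does not change $J$, and it can only enlarge $H$. Hence we may assume that all $a_i>0$.

\medskip

\noindent
Case I: $Q_1+\cdots+Q_k=\mm$. Let $\bar I$ be the reduction of $I$ modulo a general linear form. It is generated by quadrics, and $\reg\bar I\leq2$ by \eqref{section}. By Bertini's theorem, which for reducedness holds in every characteristic (see \cite[Section 3.4]{FOV}), it defines a reduced projective scheme. Since $\bar I$ agrees with its saturation in degrees $\geq2$, it satisfies the hypothesis of the theorem. Thus Lemma \ref{approx} applies.

\medskip

\noindent
Case II: $\sqrt I$ contains a nonzero linear form $z$. Then $z\in Q_i$ for all $i$, and $z\mm\subset I$. Write $S=S'[z]$, and let $\mm'$ be the graded maximal ideal of $S'$. We have $I=(I',z\mm',z^2)$, where $I'=I\cap S'$ satisfies the hypothesis of the theorem. We conclude by induction and Lemma \ref{split}(b), with $P=\mm'$.

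\medskip

In the remaining cases $I$ is radical, $X=V(I)$ spans $V$, and there is a point $0\neq p\in X$ which lies on all the spaces $\Lambda_i=V(Q_i)$.

\medskip

\noindent
Case III: $T_pX=V$. Then $I$ and all $Q_i$ are extended from the polynomial ring of $V/Kp$. The same holds for $J$ and $H$, and we conclude by induction on $n$.

\medskip

\noindent
Case IV: $T_pX\neq V$. Choose $Y$ and $z$ as in Lemma \ref{form}, and choose $o$ general as in Proposition \ref{lift}. We use the notation introduced before that proposition. Since $z$ vanishes on each $\Lambda_i$, we have $Q_i=(Q_i',z)$ with $Q_i'=Q_i\cap S'$.

For every $t\in K$ we have a system $(I_t;Q_1,\ldots,Q_k;D)$. Let $\tilde I_t$ be its associated ideal, and let $J_t$ and $H_t$ be its ideals for the pair $(a,s)$. By \eqref{contained}, $(I';Q_1',\ldots,Q_k',P;D)$ is a system in $S'$, and it is good by induction. So Lemma \ref{split}(b) gives
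\begin{equation}\label{special}
J_0=H_0\quad\text{and}\quad\reg J_0\leq d.
\end{equation}

For a polynomial $f$, let $\ini(f)$ be its part of highest degree in $z$. We claim that
\begin{equation}\label{chain}
J_0\subset\ini(J)\subset\ini(H)\subset H_0.
\end{equation}
The first inclusion follows from $\tilde I_0\subset\ini(\tilde I)$, and the second is clear.

To prove the third, we first show that $\TT(\tilde I_0)\times\{0\}$ lies in the closure of $\bigcup_{t\neq0}\TT(\tilde I_t)\times\{t\}$. Consider an element of $\TT(\tilde I_0)$ with base point $(x,\eta)\in V\times K^k$ and direction $(\tau,\dot\eta)$. If $\eta_i\neq0$ for some $i$, then $x,\tau\in\Lambda_i$. Since $I_t\subset Q_i$, the element then belongs to $\TT(\tilde I_t)$ for all $t$. If $\eta=0$, then membership in $\TT(\tilde I_t)$ means that $(x,\tau)\in\TT(I_t)$, and that $x\in\Lambda_i$ whenever $\dot\eta_i\neq0$. In this case the assertion follows from Proposition \ref{lift}.

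Now let $f\in H$ have degree $c$ in $z$. Substitute $z/t$ for $z$ in $f$ and multiply by $t^c$. We obtain $f_t\in S[t]$ with $f_0=\ini(f)$, and $f_t\in H_t$ for $t\neq0$. Let $\gamma=\sum\gamma_j\eps^j$ be an $\tilde I_0$-arc. Keep $\gamma_2,\gamma_3,\ldots$ fixed, and regard the coefficients of $1,\eps,\ldots,\eps^{2s-1}$ in $(f_ty^a)(\gamma)$ as polynomials in $(\gamma_0,\gamma_1,t)$. They vanish on $\bigcup_{t\neq0}\TT(\tilde I_t)\times\{t\}$, and hence on its closure. Thus $\ord(f_0y^a)(\gamma)\geq2s$. This shows that $f_0\in H_0$, and proves \eqref{chain}.

By \eqref{special}, all inclusions in \eqref{chain} are equalities. So $J$ and $H$ have the same Hilbert function, whence $J=H$. Moreover, by semicontinuity, $\reg J\leq\reg\ini(J)=\reg J_0\leq d$.
\end{proof}

\begin{Corollary}\label{nilpotent}
Let $I\subset S$ be zero or a radical ideal with $2$-linear resolution, and let $Q_1,\ldots,Q_k$ be linear ideals containing $I$. Then the ideal
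\[
\tilde I=(I)+(y_1Q_1)+\cdots+(y_kQ_k)+(y_1,\ldots,y_k)^2
\]
has linear powers and satisfies the arc condition. Every monomial ideal with $2$-linear resolution is of this form.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{good} with $D=[k]$. The equalities $J(a,s)=H(a,s)$ give the arc condition. Filter $\tilde I^s$ by the ideals $F_c=\tilde I^s\cap(y_1,\ldots,y_k)^c$. For $c<2s$ we have
\[
F_c/F_{c+1}=\bigoplus_{|a|=c}J(a,s)(-c),
\]
where all pairs are admissible, and $F_{2s}=(y_1,\ldots,y_k)^{2s}$. Hence $\reg\tilde I^s\leq2s$.

The last assertion is contained in \cite[Section 2]{HHZ}, and can be seen as follows. Given a monomial ideal with $2$-linear resolution, let $y_1,\ldots,y_k$ be the variables whose squares belong to it. Let $I$ be its restriction to the other variables, and let $Q_i$ be generated by the $x_j$ such that $x_jy_i$ belongs to it. Each nonzero restriction to a subset of the variables has a linear resolution. So $I$ is zero or a squarefree ideal with linear resolution, and no restriction equals $(y_i^2,y_j^2)$ or $(y_i^2,x_jx_l)$. Therefore all $y_iy_j$ belong to the ideal, and $I\subset Q_i$.
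\end{proof}

We can now prove the result announced in the introduction.

\begin{Theorem}\label{final}
Let $K$ be a perfect field, and let $I\subset K[x_1,\ldots,x_n]$ be a nonzero radical ideal generated by quadrics. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $I$ has a linear resolution;
\item[(b)] over the algebraic closure of $K$, the zero set of $I$ is the union of a linearly joined sequence of varieties of minimal degree;
\item[(c)] $I^s$ has a linear resolution for every $s\geq1$.
\end{enumerate}
If these conditions hold, then the Rees ring of $I$ is normal, and $Q^mI^s$ has a linear resolution for every linear ideal $Q\supset I$ and all $m,s\geq0$.
\end{Theorem}

\begin{proof}
Since $K$ is perfect, $I$ remains radical over the algebraic closure. Betti numbers do not change under a field extension, and an ideal is integrally closed if its extension is. So we may assume that $K$ is algebraically closed.

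The equivalence of (a) and (b) is Theorem \ref{eghp}, and (c) contains (a). Assume (a). Theorem \ref{good} with $k=0$ says that $\reg I^s\leq2s$ and $I^s=I^{\langle s\rangle}$ for all $s$. This gives (c). It also shows that all powers of $I$ are integrally closed, so the Rees ring is normal.

Finally consider the system $(I;Q;\emptyset)$. The pair $(m,m+s)$ is admissible, with $d=m+2s$, and $J(m,m+s)=Q^mI^s$ because $I\subset Q$. Hence $\reg Q^mI^s\leq m+2s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCV} W. Bruns, A. Conca and M. Varbaro, Maximal minors and linear powers, \emph{J. Reine Angew. Math.} \textbf{702} (2015), 41--53.

\bibitem{C} A. Conca, Regularity jumps for powers of ideals, arXiv:math/0310493.

\bibitem{CH} A. Conca and J. Herzog, Castelnuovo--Mumford regularity of products of ideals, \emph{Collect. Math.} \textbf{54} (2003), 137--152.

\bibitem{CHV} A. Conca, J. Herzog and G. Valla, Sagbi bases with applications to blow-up algebras, \emph{J. Reine Angew. Math.} \textbf{474} (1996), 113--138.

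\bibitem{DS} H. Derksen and J. Sidman, Castelnuovo--Mumford regularity by approximation, \emph{Adv. Math.} \textbf{188} (2004), 104--123.

\bibitem{Du} L. A. Dupont Garc\'ia, Hall filtrations of weighted graphs and the Nevo--Peeva conjecture, arXiv:2611.33501.

\bibitem{DM} L. A. Dupont Garc\'ia and J. Mart\'inez-Bernal, Regularity formula for powers of edge ideals, arXiv:2612.04152.

\bibitem{EGHP} D. Eisenbud, M. Green, K. Hulek and S. Popescu, Small schemes and varieties of minimal degree, \emph{Amer. J. Math.} \textbf{128} (2006), 1363--1389; arXiv:math/0404517.

\bibitem{EH} D. Eisenbud and J. Harris, On varieties of minimal degree (a centennial account), \emph{Proc. Sympos. Pure Math.} \textbf{46}, Part 1 (1987), 3--13.

\bibitem{Fi} A. Ficarra, A new proof of the Herzog--Hibi--Zheng theorem, arXiv:2409.15853.

\bibitem{FOV} H. Flenner, L. O'Carroll and W. Vogel, \emph{Joins and Intersections}, Springer, 1999.

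\bibitem{Ha} T. H. H\`a, The Nevo--Peeva conjecture on powers of edge ideals, arXiv:2611.36059.

\bibitem{HHO} J. Herzog, T. Hibi and H. Ohsugi, Powers of componentwise linear ideals, arXiv:0904.4233.

\bibitem{HHZ} J. Herzog, T. Hibi and X. Zheng, Monomial ideals whose powers have a linear resolution, \emph{Math. Scand.} \textbf{95} (2004), 23--32.

\bibitem{St} B. Sturmfels, Four counterexamples in combinatorial algebraic geometry, \emph{J. Algebra} \textbf{230} (2000), 282--294.

\end{thebibliography}

\end{document}
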